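\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_{0}^{1,p}(\Omega)}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\capa}{cap}
\begin{document}

\title{\textit{On a singular minimizing problem in arbitrary open sets of finite volume}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$ and let $\Omega\subset\R^{N}$, $N\geq2$, be any open set of finite volume. For $-\infty<q\leq p$ let
\[
\mu_{q}(\Omega):=\inf\left\{\|\nabla v\|_{L^{p}(\Omega)}^{p}:v\in\W\;\mathrm{and}\;\mean{v}{q}=1\right\},
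\]
where $\mean{v}{q}$ is the mean of order $q$ of $|v|$ over $\Omega$ (the geometric mean if $q=0$). We prove that
\[
C^{-1}|\Omega|\,\mean{\rho}{s}^{-p}\leq\mu_{q}(\Omega)\leq C|\Omega|\,\mean{\rho}{s}^{-p},\qquad s=\frac{pq}{p-q},
\]
where $\rho$ is an explicit capacitary distance to the boundary and $C$ depends only on $N$ and $p$. Ercole and Pereira proved that $\mu_{0}(\Omega)$, the reciprocal of the best constant in a log-Sobolev type inequality, is finite and attained when $\Omega$ is bounded and smooth. We show that this holds if, and only if, $\log\rho\in L^{1}(\Omega)$, or equivalently the Wiener integral of $\R^{N}\setminus\Omega$ is an integrable function on $\Omega$. For $q<0$ we obtain a necessary and sufficient geometric condition for $-\Delta_{p}u=u^{q-1}$ to have a positive solution in $\W$.
\end{abstract}

\section{Introduction}

Fix $p>1$, write $p'=p/(p-1)$, and let $\Omega\subset\R^{N}$, $N\geq2$, be a nonempty open set whose volume $|\Omega|$ is finite. Nothing else is assumed about $\Omega$. We denote the means of a function $f\in L^{1}(\Omega)$ by
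\[
\mean{f}{t}:=\left(\frac{1}{|\Omega|}\int_{\Omega}|f|^{t}\dd x\right)^{\frac1t}\quad(t\neq0),\qquad
\mean{f}{0}:=\exp\left(\frac{1}{|\Omega|}\int_{\Omega}\log|f|\dd x\right)
\]
and $\mean{f}{\infty}:=\|f\|_{\infty}$, where $\|\cdot\|_{t}$ is the norm of $L^{t}(\Omega)$. A mean of order $t\leq0$ is $0$ when the integral diverges. For $-\infty<q\leq p$ we consider
\begin{equation}
\mu_{q}(\Omega):=\inf\left\{\|\nabla v\|_{p}^{p}:v\in\W\;\mathrm{and}\;\mean{v}{q}=1\right\},\label{muq}
\end{equation}
with $\inf\emptyset=\infty$. In particular, $\mu_{0}(\Omega)^{-1}$ is the best constant $K$ in the log-Sobolev type inequality
\begin{equation}
\exp\left(\frac{1}{|\Omega|}\int_{\Omega}\log|v|^{p}\dd x\right)\leq K\|\nabla v\|_{p}^{p},\quad v\in\W.\label{logsob}
\end{equation}

Ercole and Pereira \cite{EP} proved that if $\Omega$ is a bounded and smooth domain, then $\mu_{0}(\Omega)=\lim_{q\to0^{+}}\mu_{q}(\Omega)$ is finite, and that it is attained, uniquely up to sign, by a multiple of the solution of
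\begin{equation}
\left\{
\begin{array}{ll}
-\Delta_{p}u=u^{q-1} & \mathrm{in\ }\Omega,\\
u>0 & \mathrm{in\ }\Omega,\\
u\in\W &
\end{array}
\right.\label{Pq}
\end{equation}
with $q=0$. Here $\Delta_{p}u=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Their proof of finiteness writes $\Omega$ as a finite union of star-shaped domains. A fractional version of (\ref{logsob}), also on smooth domains, is studied in \cite{EPS}.

In this paper we find all the open sets for which the theorem of \cite{EP} is true, and we determine $\mu_{q}(\Omega)$ up to a factor that depends neither on $\Omega$ nor on $q$. For a compact subset $F$ of an open ball $B$, let $\capa(F,B)$ be the infimum of $\int|\nabla\varphi|^{p}\dd x$ over the Lipschitz functions $\varphi$ with compact support in $B$ and $\varphi\geq1$ on $F$. We set
\begin{equation}
\gamma(x,r):=\frac{\capa(\overline{B}_{r}(x)\setminus\Omega,B_{2r}(x))}{\capa(\overline{B}_{r}(x),B_{2r}(x))}\in[0,1]
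\quad\mathrm{and}\quad
\rho(x):=\inf_{r>0}\frac{r}{\gamma(x,r)^{1/p}}.\label{rho}
\end{equation}
Thus $\rho(x)^{-p}$ is, up to a constant, the largest capacity per unit volume that the complement of $\Omega$ has in a ball centered at $x$.

Our main result (Theorem \ref{main}) is that, for a constant $C$ depending only on $N$ and $p$,
\begin{equation}
C^{-1}\frac{|\Omega|}{\mean{\rho}{s}^{p}}\leq\mu_{q}(\Omega)\leq C\frac{|\Omega|}{\mean{\rho}{s}^{p}},\qquad s:=\frac{pq}{p-q},\quad-\infty<q\leq p,\label{two}
\end{equation}
where $s=\infty$ if $q=p$, and the three terms may be simultaneously infinite. For $q=0$ this says that $\mu_{0}(\Omega)$ is comparable to
\[
|\Omega|\exp\left(-\frac{p}{|\Omega|}\int_{\Omega}\log\rho\dd x\right).
\]

We then show (Theorems \ref{zero} and \ref{wiener}) that $\mu_{q}(\Omega)\to\mu_{0}(\Omega)$ as $q\to0^{+}$ for every $\Omega$, and that the following statements are equivalent:

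\begin{enumerate}
\item[(i)] $\mu_{0}(\Omega)$ is finite and attained;

\item[(ii)] $\displaystyle\int_{\Omega}\log\rho\dd x>-\infty$;

\item[(iii)] $\displaystyle\int_{\Omega}\left(\int_{0}^{1}\gamma(x,r)^{\frac{1}{p-1}}\frac{\mathrm{d}r}{r}\right)\mathrm{d}x<\infty$.
\end{enumerate}

The inner integral in (iii) is the one in Wiener's criterion. These conditions can fail even in a bounded, simply connected planar domain. When $p\leq N$, the function $\rho$ cannot in general be replaced by $d(x):=\operatorname{dist}(x,\partial\Omega)$ (see Remark \ref{examples}).

For $q<0$, problem (\ref{Pq}) goes back to Lazer and McKenna \cite{LM}. On smooth domains it is solvable exactly when $q>-p'$ (see \cite{LM} for $p=2$, and \cite{EOV} and its references for $p>1$). Solvability is also known to be equivalent to the existence of some $v\in\W$ with $\int_{\Omega}|v|^{q}\dd x<\infty$ (see \cite{SZ,OP} for $p=2$). We prove (Theorem \ref{exist}) that, in every open set of finite volume,
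\begin{equation}
\text{(\ref{Pq}) has a weak solution}\quad\Longleftrightarrow\quad\int_{\Omega}\rho^{\frac{pq}{p-q}}\dd x<\infty.\label{LMcrit}
\end{equation}
For instance, in the von Koch snowflake the equation $-\Delta u=u^{-\delta}$ has a positive solution in $W_{0}^{1,2}$ exactly when $\delta<4\log3/\log4-1\approx2.17$, whereas the threshold in smooth domains is $3$.

Let us compare (\ref{two}) with what is known in general open sets. For $q=p$, two-sided bounds by a capacitary inradius are due to Maz'ya \cite[Chapter 15]{Maz}, Maz'ya and Shubin \cite{MS} and Bozzola and Brasco \cite{BB}. For $1\leq q<p$, a capacitary criterion in terms of families of cubes is given in \cite[Chapter 15]{Maz}, and Brasco, Prinari and Zagati \cite{BPZ} showed that $\|d\|_{s}$ governs the constant when $p>N$. Hence, for $q\geq1$, only the form of (\ref{two}) and its uniformity in $q$ are claimed here. For $0<q<p$ and bounded domains, Hara \cite{Hara1} estimates $\mu_{q}(\Omega)$ from both sides through an integral of the $p$-torsion function, but the ratio of his two bounds blows up like $1/q$ as $q\to0^{+}$.

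Closer to our estimate are the recent Hardy inequalities for Maz'ya's capacitary distance
\begin{equation}
d_{\alpha}(x):=\inf\{r>0:\gamma(x,r)\geq\alpha\},\label{dalpha}
\end{equation}
proved in arbitrary open sets by Chen, Xiao, Yang, Yuan and Zhang \cite{CXYYZ} for $p=2$ and extended in \cite{Hara2,CFXYYZ}. Through H\"older's inequality they give lower bounds for $\mu_{q}(\Omega)$ by means of $d_{\alpha}$. We do not use these inequalities. We show in Theorem \ref{mazya} that (\ref{two}) also holds with $d_{\alpha}$ in place of $\rho$ when $\alpha$ is small, so that those lower bounds can be reversed. To our knowledge, the upper bound in (\ref{two}) for $q<1$, the equivalence of (i)--(iii) and the criterion (\ref{LMcrit}) are new. We do not determine the best value of $C$.

The lower bound in (\ref{two}) combines a pointwise Hardy inequality, obtained by the method of Haj\l asz \cite{Haj} and of Kinnunen and Martio \cite{KiM}, with Maz'ya's truncation argument \cite{Maz}. The upper bound for $q\leq0$ requires a test function that is not too small on any part of $\Omega$. We use the solution of (\ref{Pq}) itself. The equation gives its energy, and an iteration in the style of Kilpel\"ainen and Mal\'y \cite{KM} gives the pointwise bound $u^{p-q}\geq c\rho^{p}$.

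\section{Preliminaries\label{S1}}

In this section we prove the local estimates on which the paper rests. The letters $C$ and $c$ denote positive constants that depend only on $N$ and $p$, and functions in $\W$ are extended by zero. Whenever $q$ is given, $s$ is the exponent in (\ref{two}). Note that $s$ increases with $q$, has the sign of $q$, and equals $-1$ when $q=-p'$.

We use three standard facts about the means of an integrable function $f\geq0$ on a probability space: they are nondecreasing in the order; the mean of order $0$ is the limit of the means of order $t\to0^{+}$; and a mean of order $t<1$ equals the mean of order $1$ only if $f$ is constant. In particular, $q\mapsto\mu_{q}(\Omega)$ is nonincreasing.

By scaling, the denominator of $\gamma(x,r)$ is a constant multiple of $r^{N-p}$. Let $x\in\R^{N}$, $r>0$ and $\tau>\gamma(x,r)$. Replace an almost minimizer $\varphi$ of the capacity by $\min\{1,(1+\epsilon)\varphi_{+}\}$ and apply Poincar\'e's inequality. This gives a Lipschitz function $\phi$, with compact support in $B_{2r}(x)$, such that
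\begin{equation}
0\leq\phi\leq1,\quad\phi=1\ \text{near}\ \overline{B}_{r}(x)\setminus\Omega,\quad\int\left(\phi^{p}+r^{p}|\nabla\phi|^{p}\right)\mathrm{d}y\leq C\tau r^{N}.\label{phi}
\end{equation}
Take $\eta\in C_{c}^{\infty}(B_{r}(x))$ with $0\leq\eta\leq1$, $\eta=1$ in $B_{r/2}(x)$ and $|\nabla\eta|\leq4/r$. We call $\psi:=\eta(1-\phi)$ a \emph{cutoff for} $(x,r,\tau)$. It has compact support in $\Omega\cap B_{r}(x)$, and
\begin{equation}
0\leq\psi\leq1,\quad|\nabla\psi|\leq\frac4r+|\nabla\phi|,\quad\int_{B_{r/2}(x)}(1-\psi)^{p}\dd y\leq C\tau r^{N}.\label{psi}
\end{equation}

Multiplying $\phi$ by a standard bump function supported in $B_{r}(y)$ and equal to $1$ on $\overline{B}_{r/2}(y)$, we find that
\begin{equation}
\gamma(y,r/2)\leq C\gamma(x,r)\quad\mathrm{if}\;|x-y|\leq r/2.\label{shift}
\end{equation}
It also follows from (\ref{phi}) that $|B_{r}(x)\setminus\Omega|\leq C\gamma(x,r)r^{N}$, so that $\gamma(x,r)\geq c$ when $|B_{r}|=2|\Omega|$. Since $\gamma\leq1$ and $\gamma(x,r)=0$ for $r<d(x)$, we obtain, for $x\in\Omega$ and $r>0$,
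\begin{equation}
d(x)\leq\rho(x)\leq C|\Omega|^{\frac1N}\quad\mathrm{and}\quad\gamma(x,r)\leq\left(\frac{r}{\rho(x)}\right)^{p}.\label{basic}
\end{equation}
For the same reason $d_{\alpha}$ is bounded if $\alpha\leq c$.

The function $\phi$ remains admissible when $(x,r)$ is slightly perturbed, so $\gamma$ is upper semicontinuous. Hence $\{\rho<t\}$ and $\{d_{\alpha}<t\}$ are projections of $\sigma$-compact subsets of $\Omega\times(0,\infty)$, and $\rho$ and $d_{\alpha}$ are Borel functions.

Let $M$ be the centered Hardy--Littlewood maximal operator. We recall that
\begin{equation}
|\{Mg>\lambda\}|\leq\frac{C}{\lambda}\int_{\R^{N}}|g|\dd x,\quad\lambda>0.\label{HL}
\end{equation}

\begin{lemma}
\label{point}If $v$ is Lipschitz in $\R^{N}$ and vanishes on $\overline{B}_{r}(x)\setminus\Omega$, then
\begin{equation}
\gamma(x,r)|v(x)|^{p}\leq Cr^{p}M(|\nabla v|^{p})(x).\label{pH}
\end{equation}
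Consequently, for all $v\in\W$ and $\lambda>0$,
\begin{equation}
|\{x\in\Omega:|v(x)|>\lambda\rho(x)\}|\leq C\lambda^{-p}\|\nabla v\|_{p}^{p}.\label{wH}
\end{equation}
\end{lemma}

\begin{proof}
Let $h:=M(|\nabla v|^{p})(x)$ and let $m$ be the average of $v$ over $B:=B_{2r}(x)$. By Poincar\'e's inequality, the averages of $v$ over $B_{t}(x)$ and $B_{2t}(x)$ differ by at most $Cth^{1/p}$. Summing over $t=2^{-j}r$, $j\geq0$, we get $|v(x)-m|\leq Crh^{1/p}$.

Take $\zeta\in C_{c}^{\infty}(B)$ with $0\leq\zeta\leq1$, $\zeta=1$ on $\overline{B}_{r}(x)$ and $|\nabla\zeta|\leq2/r$. If $m\neq0$, then $\zeta(1-v/m)$ equals $1$ on $\overline{B}_{r}(x)\setminus\Omega$. Therefore, in any case,
\[
|m|^{p}\gamma(x,r)r^{N-p}\leq C\int_{B}\left(r^{-p}|v-m|^{p}+|\nabla v|^{p}\right)\mathrm{d}y\leq Cr^{N}h.
\]
These two estimates and $\gamma\leq1$ give (\ref{pH}).

If $v\in C_{c}^{\infty}(\Omega)$, then (\ref{pH}) holds for every $r$. Thus $|v|^{p}\leq C\rho^{p}M(|\nabla v|^{p})$ in $\Omega$, and (\ref{wH}) follows from (\ref{HL}). The general case follows by density and Fatou's lemma.
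\end{proof}

The next lemma goes in the opposite direction: it bounds supersolutions from below in terms of $\rho$.

\begin{lemma}
\label{key}There exists $C_{0}=C_{0}(N,p)$ with the following property. Let $\ell,\kappa>0$ and let $0\leq u\in\W$ satisfy
\begin{equation}
\int_{\Omega}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dd y\geq\kappa\int_{\{u<\ell\}}\varphi\dd y,\quad\mathrm{for\ all}\;0\leq\varphi\in\W.\label{super}
\end{equation}
Then $u(x)\geq\ell/2$ at every Lebesgue point $x\in\Omega$ of $u$ such that $\kappa\rho(x)^{p}\geq C_{0}\ell^{p-1}$.
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$, to be chosen at the end, and set $C_{0}:=\theta^{-2p}$. The constants $C$ below do not depend on $\theta$. For $j\geq0$ put
\[
r_{j}:=2^{-j}\theta\rho(x),\quad B^{j}:=B_{r_{j}}(x),\quad\tau_{j}:=2(2^{-j}\theta)^{p}.
\]
By (\ref{basic}), $\tau_{j}>\gamma(x,r_{j})$, so there is a cutoff $\psi_{j}$ for $(x,r_{j},\tau_{j})$.

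Let $z:=(1-u/\ell)_{+}$ and, for $k\geq0$, let $w:=(z-k)_{+}$. Then $0\leq w\leq1$, and on $\{w>0\}$ we have $u<\ell$ and $\nabla u=-\ell\nabla w$. Taking $\varphi=\psi_{j}^{p}w$ in (\ref{super}) we obtain
\[
\int\psi_{j}^{p}|\nabla w|^{p}\dd y+\kappa\ell^{1-p}\int\psi_{j}^{p}w\dd y\leq p\int\psi_{j}^{p-1}|\nabla w|^{p-1}w|\nabla\psi_{j}|\dd y.
\]
Young's inequality, (\ref{phi}) and (\ref{psi}) now yield
\begin{equation}
\int|\nabla(\psi_{j}w)|^{p}\dd y+\kappa\ell^{1-p}\int\psi_{j}^{p}w\dd y\leq Cr_{j}^{N-p}\left(r_{j}^{-N}\int_{B^{j}}w^{p}\dd y+\tau_{j}\right).\label{cacc}
\end{equation}

For a number $L\geq1$, define $k_{1}:=0$ and, for $j\geq1$,
\[
a_{j}:=\left(r_{j}^{-N}\int_{B^{j}}(z-k_{j})_{+}^{p}\dd y\right)^{\frac1p},\qquad k_{j+1}:=k_{j}+La_{j}.
\]
We first estimate $a_{1}$. Since $z\leq\psi_{0}z+(1-\psi_{0})$ and $z^{p}\leq z$, it follows from (\ref{psi}) and from (\ref{cacc}), with $j=0$ and $k=0$, that
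\begin{equation}
a_{1}^{p}\leq C\frac{\ell^{p-1}}{\kappa r_{0}^{p}}+C\tau_{0}\leq\frac{C}{C_{0}\theta^{p}}+C\theta^{p}\leq C\theta^{p}.\label{a1}
\end{equation}

Now let $j\geq1$, $g:=\psi_{j}(z-k_{j})_{+}$ and $E:=B^{j}\cap\{z>k_{j+1}\}$. Chebyshev's inequality gives $|E|\leq L^{-p}r_{j}^{N}$ (if $a_{j}=0$, then $|E|=0$). By H\"older's inequality, the Sobolev inequality in $W_{0}^{1,1}(B^{j})$ applied to $g^{p}$, Poincar\'e's inequality and (\ref{cacc}),
\[
\int_{E}g^{p}\dd y\leq C|E|^{\frac1N}r_{j}^{p-1}\int|\nabla g|^{p}\dd y\leq CL^{-\frac pN}r_{j}^{N}(a_{j}^{p}+\tau_{j}).
\]
In $B^{j+1}$ we have $(z-k_{j+1})_{+}\leq g\chi_{E}+(1-\psi_{j})$. Hence
\[
a_{j+1}\leq CL^{-\frac1N}a_{j}+C2^{-j}\theta.
\]

Fix $L=L(N,p)$ so that $CL^{-1/N}\leq1/2$. Summing the last inequality and using (\ref{a1}), we get $\sum_{j\geq1}a_{j}\leq C\theta$. Thus we can fix $\theta=\theta(N,p)$ so that $k_{j}\leq1/2$ for every $j$. The average of $z$ over $B^{j}$ is at most $k_{j}+Ca_{j}$, and $a_{j}\to0$. Therefore $z(x)\leq1/2$, that is, $u(x)\geq\ell/2$.
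\end{proof}

\section{The main results\label{S2}}

We begin with the lower bound in (\ref{two}). The estimate (\ref{wH}) is only of weak type, but it becomes a strong one after $\rho$ is averaged over the dyadic level sets of $v$.

\begin{proposition}
\label{lower}If $-p'\leq q\leq p$, then
\[
|\Omega|\,\mean{v}{q}^{p}\leq C\mean{\rho}{s}^{p}\,\|\nabla v\|_{p}^{p},\quad\mathrm{for\ all}\;v\in\W.
\]
\end{proposition}

\begin{proof}
We may assume that $v\geq0$. For $k\in\mathbb{Z}$ let
\[
A_{k}:=\{2^{k}<v\leq2^{k+1}\},\quad v_{k}:=\min\{(v-2^{k-1})_{+},2^{k-1}\},\quad e_{k}:=\|\nabla v_{k}\|_{p}^{p}.
\]
Then $\sum_{k}e_{k}=\|\nabla v\|_{p}^{p}$ and $v_{k}=2^{k-1}$ on $A_{k}$. Applying (\ref{wH}) to $v_{k}$ we obtain
\begin{equation}
2^{k-1}\int_{A_{k}}\frac{\mathrm{d}x}{\rho}\leq\int_{0}^{\infty}\min\{|A_{k}|,C\lambda^{-p}e_{k}\}\dd\lambda\leq C|A_{k}|^{\frac{1}{p'}}e_{k}^{\frac1p}.\label{kolm}
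\end{equation}

On each $A_{k}$ of positive measure, let $\bar{\rho}$ be the harmonic mean of $\rho$ over $A_{k}$, and let $\bar{\rho}:=\rho$ in the rest of $\Omega$. By (\ref{kolm}),
\begin{equation}
\int_{\Omega}\left(\frac{v}{\bar{\rho}}\right)^{p}\mathrm{d}x\leq\sum_{|A_{k}|>0}2^{(k+1)p}|A_{k}|^{1-p}\left(\int_{A_{k}}\frac{\mathrm{d}x}{\rho}\right)^{p}\leq C\|\nabla v\|_{p}^{p}.\label{sH}
\end{equation}
Since $s\geq-1$, the harmonic mean of $\rho$ over $A_{k}$ does not exceed its mean of order $s$ over $A_{k}$. It follows that $\mean{\bar{\rho}}{s}\leq\mean{\rho}{s}$. In view of (\ref{sH}), it remains to check that
\begin{equation}
\mean{v}{q}\leq\mean{v/\bar{\rho}}{p}\,\mean{\bar{\rho}}{s}.\label{hold}
\end{equation}

If $q>0$, this is H\"older's inequality, because $1/q=1/p+1/s$. If $q=0$, it follows from $\mean{v}{0}=\mean{v/\bar{\rho}}{0}\mean{\bar{\rho}}{0}$. If $q<0$, we may assume $\mean{v}{q}>0$. Then $1/|s|=1/p+1/|q|$, and H\"older's inequality gives $\mean{1/\bar{\rho}}{|s|}\leq\mean{v/\bar{\rho}}{p}\mean{1/v}{|q|}$, which is (\ref{hold}).
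\end{proof}

The exponents left out of Proposition \ref{lower} are degenerate in every open set of finite volume.

\begin{lemma}
\label{degen}If $q\leq-p'$, then $\mean{v}{q}=0$ for all $v\in\W$, so that $\mu_{q}(\Omega)=\infty$.
\end{lemma}

\begin{proof}
Otherwise, there is $v\in\W$ with $v>0$ a.e.\ in $\Omega$ and $1/v\in L^{p'}(\Omega)$. The functions $w_{\epsilon}:=\log(1+v/\epsilon)\in W_{0}^{1,1}(\Omega)$ satisfy $\|\nabla w_{\epsilon}\|_{1}\leq\|\nabla v\|_{p}\|1/v\|_{p'}$. By the Sobolev inequality they are bounded in $L^{N/(N-1)}(\Omega)$. This is impossible, since $w_{\epsilon}\uparrow\infty$ a.e.\ in $\Omega$ as $\epsilon\downarrow0$.
\end{proof}

We turn to (\ref{Pq}). As in \cite{EP}, a weak solution is a function $u\in\W$ that has a positive essential infimum on each compact subset of $\Omega$ and satisfies
\begin{equation}
\int_{\Omega}|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dd x=\int_{\Omega}u^{q-1}\varphi\dd x,\quad\mathrm{for\ all}\;\varphi\in\W.\label{weak}
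\end{equation}
The regularization in the next proof is the usual one for singular problems (see \cite{BO}), and the arguments for uniqueness and for enlarging the class of test functions are those used in \cite{EP}. The new ingredient is (\ref{ueps}).

\begin{theorem}
\label{exist}Let $q<1$. Problem (\ref{Pq}) has a weak solution if, and only if, $\int_{\Omega}\rho^{s}\dd x<\infty$, which is always the case when $q\geq0$. The solution $u_{q}$ is then unique, and:

\begin{enumerate}
\item[(a)] $u_{q}\geq\frac12(\rho^{p}/C_{0})^{\frac{1}{p-q}}$ a.e.\ in $\Omega$;

\item[(b)] $\mu_{q}(\Omega)=\|\nabla u_{q}\|_{p}^{p}\,\mean{u_{q}}{q}^{-p}=|\Omega|\,\mean{u_{q}}{q}^{q-p}$;

\item[(c)] if $\mu_{q}(\Omega)<\infty$, the minimizers in (\ref{muq}) are exactly the functions that coincide, on each component of $\Omega$, with $u_{q}/\mean{u_{q}}{q}$ or with its negative.
\end{enumerate}
\end{theorem}

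\begin{proof}
Let $u$ be a weak solution. Taking $\varphi=u$ in (\ref{weak}) we get
\begin{equation}
\|\nabla u\|_{p}^{p}=\int_{\Omega}u^{q}\dd x.\label{energy}
\end{equation}
If $q<0$, this shows that $\mean{u}{q}>0$. Then $q>-p'$ by Lemma \ref{degen}, and $\mean{\rho}{s}>0$ by Proposition \ref{lower}; that is, $\rho^{s}\in L^{1}(\Omega)$. If $q\geq0$, then $\rho^{s}$ is bounded by (\ref{basic}).

If $u$ and $\tilde{u}$ are weak solutions, we subtract their equations and take $\varphi=u-\tilde{u}$. The left-hand side is nonnegative, and the right-hand side is negative unless $u=\tilde{u}$ a.e. This proves uniqueness.

Now assume that $\rho^{s}\in L^{1}(\Omega)$. For $\epsilon>0$ let $G_{\epsilon}(t):=\int_{0}^{t}(\xi_{+}+\epsilon)^{q-1}\dd\xi$. The functional $\frac1p\|\nabla v\|_{p}^{p}-\int_{\Omega}G_{\epsilon}(v)\dd x$ is convex, coercive and of class $C^{1}$ on $\W$. Its minimizer $w_{\epsilon}$ is nonnegative and solves
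\[
-\Delta_{p}w_{\epsilon}=(w_{\epsilon}+\epsilon)^{q-1}\quad\mathrm{in}\;\Omega.
\]
If $\epsilon'<\epsilon$, testing the difference of the equations with $(w_{\epsilon}-w_{\epsilon'})_{+}$ shows that $w_{\epsilon}\leq w_{\epsilon'}$. We claim that
\begin{equation}
w_{\epsilon}+\epsilon\geq\tfrac12(\rho^{p}/C_{0})^{\frac{1}{p-q}}\quad\text{a.e.\ in}\;\Omega.\label{ueps}
\end{equation}
Indeed, let $x\in\Omega$ be a Lebesgue point of $w_{\epsilon}$ and let $T:=(\rho(x)^{p}/C_{0})^{1/(p-q)}$. If $T\leq\epsilon$ there is nothing to prove. Otherwise $w_{\epsilon}$ satisfies (\ref{super}) with $\ell=T-\epsilon$ and $\kappa=T^{q-1}$, and
\[
\kappa\rho(x)^{p}=C_{0}T^{p-1}\geq C_{0}\ell^{p-1}.
\]
Lemma \ref{key} gives $w_{\epsilon}(x)\geq(T-\epsilon)/2$, which proves (\ref{ueps}).

We have $\|\nabla w_{\epsilon}\|_{p}^{p}=\int_{\Omega}w_{\epsilon}(w_{\epsilon}+\epsilon)^{q-1}\dd x$. If $q\leq0$, the integrand is at most $(w_{\epsilon}+\epsilon)^{q}$, which by (\ref{ueps}) is bounded by a fixed multiple of $\rho^{s}$. If $0<q<1$, the integral is at most $\int_{\Omega}w_{\epsilon}^{q}\dd x$, which is bounded by a fixed multiple of $\|\nabla w_{\epsilon}\|_{p}^{q}$. In both cases $\{w_{\epsilon}\}$ is bounded in $\W$. Hence, as $\epsilon\downarrow0$, it increases and converges weakly to some $u\in\W$, and $u$ satisfies (a). Since $\rho\geq d$, the function $u$ is bounded away from zero on compact subsets of $\Omega$.

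Testing the equation for $w_{\epsilon}$ with $u-w_{\epsilon}\geq0$ gives $\|\nabla w_{\epsilon}\|_{p}\leq\|\nabla u\|_{p}$. By uniform convexity, $w_{\epsilon}\to u$ strongly in $\W$. By (\ref{ueps}), the functions $(w_{\epsilon}+\epsilon)^{q-1}$ are locally bounded, uniformly in $\epsilon$. So we can pass to the limit and obtain (\ref{weak}) for $\varphi\in C_{c}^{\infty}(\Omega)$. Given $v\in\W$, we approximate $|v|$ by nonnegative functions of $C_{c}^{\infty}(\Omega)$ and deduce from Fatou's lemma that
\begin{equation}
\int_{\Omega}u^{q-1}|v|\dd x\leq\|\nabla u\|_{p}^{p-1}\|\nabla v\|_{p}.\label{dual}
\end{equation}
Thus both sides of (\ref{weak}) are continuous in $\varphi\in\W$, and $u=u_{q}$ is a weak solution.

To prove (b), consider the probability measure $u^{q}\dd x/\int_{\Omega}u^{q}\dd x$, and let $m_{t}$ be the mean of order $t$ of $|v|/u$ with respect to it. By (\ref{energy}) and (\ref{dual}),
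\begin{equation}
\mean{v}{q}=m_{q}\mean{u}{q}\leq m_{1}\mean{u}{q}\leq\frac{\|\nabla v\|_{p}}{\|\nabla u\|_{p}}\mean{u}{q}.\label{jensen}
\end{equation}
Equality holds for $v=u$. Together with (\ref{energy}) this gives (b), including the case $q=0$, $\mean{u}{0}=0$, in which all the terms of (b) are infinite.

Finally, if $v$ is a minimizer, then $m_{q}=m_{1}$ in (\ref{jensen}), so that $|v|=u/\mean{u}{q}$. On a ball compactly contained in $\Omega$ we then have $|v|\geq a$ for some $a>0$. There the Sobolev function $\max\{-a,\min\{v,a\}\}$ takes only the values $\pm a$, so it is constant. Hence $v$ has constant sign on each component. Conversely, changing signs on components preserves $\W$, $\|\nabla v\|_{p}$ and $\mean{v}{q}$. This proves (c).
\end{proof}

We can now prove the main estimate.

\begin{theorem}
\label{main}There exists $C=C(N,p)$ such that, for every nonempty open set $\Omega\subset\R^{N}$ of finite volume and every $q\in(-\infty,p]$,
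\[
C^{-1}\frac{|\Omega|}{\mean{\rho}{s}^{p}}\leq\mu_{q}(\Omega)\leq C\frac{|\Omega|}{\mean{\rho}{s}^{p}},\qquad s=\frac{pq}{p-q}.
\]
If $q\leq-p'$, the three terms are infinite.
\end{theorem}

\begin{proof}
By Lemma \ref{degen} and (\ref{energy}), problem (\ref{Pq}) has no weak solution for $q=-p'$. Theorem \ref{exist} then gives $\mean{\rho}{-1}=0$, and so $\mean{\rho}{s}=0$ for all $s\leq-1$. With Lemma \ref{degen}, this settles the case $q\leq-p'$. For $q>-p'$ the lower bound is Proposition \ref{lower}, and in proving the upper bound we may assume that $\mean{\rho}{s}>0$.

If $-p'<q<1$, then $\rho^{s}\in L^{1}(\Omega)$. Since $\mean{\rho^{p/(p-q)}}{q}=\mean{\rho}{s}^{p/(p-q)}$, items (a) and (b) of Theorem \ref{exist} give
\[
\mu_{q}(\Omega)\leq2^{p-q}C_{0}|\Omega|\mean{\rho}{s}^{-p}\leq2^{p+p'}C_{0}|\Omega|\mean{\rho}{s}^{-p}.
\]

Let $1\leq q\leq p$. For $x\in\Omega$ put $r_{x}:=\theta\rho(x)$ and let $\psi_{x}$ be a cutoff for $(x,r_{x},2\theta^{p})$. By (\ref{psi}) we can fix $\theta=\theta(N,p)\in(0,1)$ so that $\psi_{x}\geq1/2$ on at least half of $B_{r_{x}/2}(x)$. Thus
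\begin{equation}
\int_{\Omega}\psi_{x}^{q}\dd y\geq cr_{x}^{N}\quad\mathrm{and}\quad\|\nabla\psi_{x}\|_{p}^{p}\leq Cr_{x}^{N-p}.\label{bump}
\end{equation}
If $q=p$, this gives $\mu_{p}(\Omega)\leq C|\Omega|\rho(x)^{-p}$ for all $x\in\Omega$, as required.

If $1\leq q<p$, then $s>1$. The radii $r_{x}$ are bounded. By Vitali's covering lemma there are at most countably many disjoint balls $B_{r_{i}}(x_{i})$, $r_{i}=r_{x_{i}}$, such that each $B_{r_{x}}(x)$ meets one of them with $r_{x}\leq2r_{i}$. For such a pair, $x\in B_{3r_{i}}(x_{i})$ and $\rho(x)\leq2r_{i}/\theta$. Hence
\[
\|\rho\|_{s}\leq C\Big(\sum_{i}r_{i}^{s+N}\Big)^{\frac1s}.
\]
Let $S_{n}:=\sum_{i\leq n}r_{i}^{s+N}$ and $v:=\sum_{i\leq n}r_{i}^{s/q}\psi_{x_{i}}$. Since $ps/q-p=s$, it follows from (\ref{bump}) that $\|v\|_{q}^{q}\geq cS_{n}$ and $\|\nabla v\|_{p}^{p}\leq CS_{n}$. Therefore
\[
\mu_{q}(\Omega)\leq C|\Omega|^{\frac pq}S_{n}^{1-\frac pq}=C|\Omega|^{1+\frac ps}S_{n}^{-\frac ps},
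\]
and we conclude by letting $n$ increase.
\end{proof}

\subsection{The log-Sobolev type inequality}

We now specialize to $q=0$ and obtain the theorem of \cite{EP} under a necessary and sufficient condition. Note that the solution $u_{0}$ of $-\Delta_{p}u=u^{-1}$ exists for every $\Omega$, and that $\|\nabla u_{0}\|_{p}^{p}=|\Omega|$.

\begin{theorem}
\label{zero}As $q\to0^{+}$, one has $u_{q}\to u_{0}$ in $\W$ and $\mu_{q}(\Omega)\to\mu_{0}(\Omega)\in(0,\infty]$. Moreover,
\[
\mu_{0}(\Omega)<\infty\quad\Longleftrightarrow\quad\log u_{0}\in L^{1}(\Omega)\quad\Longleftrightarrow\quad\log\rho\in L^{1}(\Omega).
\]
If these conditions hold, then $u:=u_{0}/\mean{u_{0}}{0}$ satisfies:

\begin{enumerate}
\item[(a)] $u=\lim_{q\to0^{+}}u_{q}/\mean{u_{q}}{q}$ in $\W$;

\item[(b)] $\|\nabla u\|_{p}^{p}=\mu_{0}(\Omega)$, $\int_{\Omega}\log u\dd x=0$ and $-\Delta_{p}u=\mu_{0}(\Omega)|\Omega|^{-1}u^{-1}$ in $\Omega$;

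\item[(c)] equality holds in (\ref{logsob}), with $K=\mu_{0}(\Omega)^{-1}$, if, and only if, $|v|$ is a constant multiple of $u$.
\end{enumerate}

If they fail, then $\int_{\Omega}\log|v|\dd x=-\infty$ for every $v\in\W$.
\end{theorem}

\begin{proof}
Everything except the statements about limits follows from Theorems \ref{exist} and \ref{main} and the definition of $\mu_{0}(\Omega)$.

Let $P=P(\Omega)$ be such that $\mean{v}{1}\leq P\|\nabla v\|_{p}$ on $\W$. For $0<q<1$, (\ref{energy}) gives $\|\nabla u_{q}\|_{p}^{p-q}\leq|\Omega|P^{q}$. Hence
\begin{equation}
\limsup_{q\to0^{+}}\|\nabla u_{q}\|_{p}^{p}\leq|\Omega|=\|\nabla u_{0}\|_{p}^{p}.\label{limsup}
\end{equation}
Suppose that $q_{n}\to0^{+}$ and that $u_{q_{n}}\to w$ weakly in $\W$ and a.e. Then $\|\nabla w\|_{p}^{p}\leq|\Omega|$, and $w>0$ a.e.\ by Theorem \ref{exist}(a). We apply (\ref{dual}) to $u_{q_{n}}$ with $v=u_{0}$ and use Fatou's lemma, and we apply it to $u_{0}$ with $v=w$. This gives
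\[
\int_{\Omega}\frac{u_{0}}{w}\dd x\leq|\Omega|\quad\mathrm{and}\quad\int_{\Omega}\frac{w}{u_{0}}\dd x\leq|\Omega|.
\]
Since $t+t^{-1}>2$ for positive $t\neq1$, we get $w=u_{0}$. By (\ref{limsup}) and uniform convexity, $u_{q}\to u_{0}$ strongly.

For $0<q<t\leq1$ we have $\mean{u_{q}}{q}\leq\mean{u_{q}}{t}$. Letting $q\to0^{+}$ and then $t\to0^{+}$, we find $\limsup_{q\to0^{+}}\mean{u_{q}}{q}\leq\mean{u_{0}}{0}$. By Theorem \ref{exist}(b), $\liminf_{q\to0^{+}}\mu_{q}(\Omega)\geq\mu_{0}(\Omega)$. As $\mu_{q}(\Omega)\leq\mu_{0}(\Omega)$, we obtain $\mu_{q}(\Omega)\to\mu_{0}(\Omega)$. Using Theorem \ref{exist}(b) once more, $\mean{u_{q}}{q}\to\mean{u_{0}}{0}$, and (a) follows.
\end{proof}

\subsection{The capacitary distance and the Wiener integral}

In this subsection we express the results through the distance (\ref{dalpha}) and the Wiener integral. By (\ref{basic}), $\gamma(x,r)$ is small for $r$ well below $\rho(x)$. The next lemma shows that, on average in $x$, it is seldom small above that scale. We write
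\[
\sigma:=4\rho\quad\mathrm{and}\quad\sigma_{\epsilon}:=\max\{\sigma,\epsilon\}.
\]

\begin{lemma}
\label{scales}There exists $\alpha_{0}=\alpha_{0}(N,p)>0$ such that, for $0<\alpha\leq\alpha_{0}$, $-1\leq s<\infty$ and $\epsilon>0$,
\begin{equation}
\int_{\Omega}\int_{\sigma_{\epsilon}(x)}^{\infty}\chi_{\{\gamma(x,r)<\alpha\}}\,r^{s-1}\dd r\dd x\leq\frac12\int_{\Omega}\sigma_{\epsilon}^{s}\dd x.\label{carl}
\end{equation}
\end{lemma}

\begin{proof}
Fix $r>0$ and let
\[
G:=\{x\in\Omega:\sigma(x)\geq r\},\qquad S:=\{x\in\Omega:\sigma(x)<r\;\mathrm{and}\;\gamma(x,r)<\alpha\}.
\]
We claim that
\begin{equation}
|B_{r/4}(y)\setminus G|\leq C\gamma(y,r/2)r^{N},\quad y\in\R^{N}.\label{most}
\end{equation}
Let $\tau>\gamma(y,r/2)$ and take $\phi$ as in (\ref{phi}) for the ball $B_{r/2}(y)$. The set $\{\phi>1/2\}$ has measure at most $C\tau r^{N}$. If $x\in B_{r/4}(y)\setminus G$ and $\phi(x)\leq1/2$, then $x\in\Omega$ and $\rho(x)<r/4$. So there is $t>0$ with $t\gamma(x,t)^{-1/p}<r/4$. In particular $t<r/4$, and $1-\phi$ vanishes on $\overline{B}_{t}(x)\setminus\Omega$. Now (\ref{pH}) gives $M(|\nabla\phi|^{p})(x)\geq cr^{-p}$. By (\ref{HL}) and (\ref{phi}), these points also form a set of measure at most $C\tau r^{N}$. This proves (\ref{most}).

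If $\alpha_{0}$ is small, (\ref{shift}) and (\ref{most}) show that $G$ fills at least half of $B_{r/4}(x)$ for every $x\in S$. By Fubini's theorem,
\[
cr^{N}|S|\leq\int_{S}|B_{r/4}(x)\cap G|\dd x=\int_{G}|B_{r/4}(y)\cap S|\dd y.
\]
Let $y\in G$. If $B_{r/4}(y)$ meets $S$, then $\gamma(y,r/2)\leq C\alpha$ by (\ref{shift}). Also, $\gamma(y,r/2)\leq(2r/\sigma(y))^{p}$ by (\ref{basic}). Since $S\cap G=\emptyset$, we conclude from (\ref{most}) that
\[
|S|\leq C\int_{\{\sigma\geq r\}}\min\left\{\alpha,(r/\sigma)^{p}\right\}\mathrm{d}y.
\]

We multiply by $r^{s-1}$ and integrate over $r>\epsilon$. As $s\geq-1$,
\[
\int_{0}^{\sigma}\min\left\{\alpha,(r/\sigma)^{p}\right\}r^{s-1}\dd r\leq\sigma^{s}\int_{0}^{1}\min\{\alpha,t^{p}\}\,t^{-2}\dd t\leq p'\alpha^{\frac{1}{p'}}\sigma^{s}.
\]
Thus the left-hand side of (\ref{carl}) is at most $C\alpha^{1/p'}\int_{\{\sigma>\epsilon\}}\sigma^{s}\dd y$, and it suffices to decrease $\alpha_{0}$.
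\end{proof}

We may also assume that $\alpha_{0}$ is so small that $d_{\alpha}$ is bounded for $\alpha\leq\alpha_{0}$.

\begin{theorem}
\label{mazya}If $0<\alpha\leq\alpha_{0}$ and $-\infty<s\leq\infty$, then
\begin{equation}
\alpha^{\frac1p}\mean{\rho}{s}\leq\mean{d_{\alpha}}{s}\leq8\mean{\rho}{s}.\label{compare}
\end{equation}
Consequently, for $-\infty<q\leq p$ and $s=pq/(p-q)$,
\[
C^{-1}\alpha\frac{|\Omega|}{\mean{d_{\alpha}}{s}^{p}}\leq\mu_{q}(\Omega)\leq C\frac{|\Omega|}{\mean{d_{\alpha}}{s}^{p}}.
\]
\end{theorem}

\begin{proof}
If $\gamma(x,r)\geq\alpha$, then $\rho(x)\leq\alpha^{-1/p}r$. Hence $d_{\alpha}\geq\alpha^{1/p}\rho$, which gives the first inequality in (\ref{compare}).

Let $-1\leq s<\infty$ and $D:=\max\{d_{\alpha},\sigma_{\epsilon}\}$. Since $\gamma(x,r)<\alpha$ for $r<d_{\alpha}(x)$, Lemma \ref{scales} yields
\[
\int_{\Omega}\frac{D^{s}-\sigma_{\epsilon}^{s}}{s}\dd x\leq\frac12\int_{\Omega}\sigma_{\epsilon}^{s}\dd x<\infty,
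\]
where the quotient means $\log(D/\sigma_{\epsilon})$ if $s=0$. Therefore
\[
\mean{d_{\alpha}}{s}\leq\mean{D}{s}\leq\left(1+\frac s2\right)^{\frac1s}\mean{\sigma_{\epsilon}}{s}\leq2\mean{\sigma_{\epsilon}}{s},
\]
the middle factor being $e^{1/2}$ if $s=0$. Letting $\epsilon\to0^{+}$ we obtain the second inequality in (\ref{compare}). The case $s=\infty$ follows by letting $s\to\infty$. For $s<-1$ we have $\mean{d_{\alpha}}{s}\leq\mean{d_{\alpha}}{-1}\leq8\mean{\rho}{-1}=0$. The last assertion now follows from Theorem \ref{main}.
\end{proof}

\begin{theorem}
\label{wiener}Let $-p'<q\leq0$. Then $\mu_{q}(\Omega)<\infty$ if, and only if,
\begin{equation}
\int_{\Omega}\int_{0}^{1}\gamma(x,r)^{\frac{1}{p-1}}\,r^{s-1}\dd r\dd x<\infty.\label{wint}
\end{equation}
\end{theorem}

\begin{proof}
Here $-1<s\leq0$. Let $h(t):=\int_{\min\{t,1\}}^{1}r^{s-1}\dd r$, so that $t^{s}\leq1+h(t)$ for $t>0$. By Theorem \ref{main}, the finiteness of $\mu_{q}(\Omega)$ is equivalent to $h(\rho)\in L^{1}(\Omega)$, and also to $h(\sigma)\in L^{1}(\Omega)$.

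By (\ref{basic}), the inner integral in (\ref{wint}) is at most
\[
\int_{0}^{\rho}(r/\rho)^{p'}r^{s-1}\dd r+h(\rho)\leq C(1+h(\rho)).
\]
So $\mu_{q}(\Omega)<\infty$ implies (\ref{wint}).

Conversely, let $I<\infty$ be the integral in (\ref{wint}). We split the integral defining $h(\sigma_{\epsilon}(x))$ according to whether $\gamma(x,r)\geq\alpha_{0}$ or not. Lemma \ref{scales} gives
\[
\int_{\Omega}h(\sigma_{\epsilon})\dd x\leq\alpha_{0}^{-\frac{1}{p-1}}I+\frac12\int_{\Omega}(1+h(\sigma_{\epsilon}))\dd x.
\]
As $h(\sigma_{\epsilon})$ is bounded, we can absorb it into the left-hand side. Letting $\epsilon\to0^{+}$ we obtain $h(\sigma)\in L^{1}(\Omega)$.
\end{proof}

\subsection{The Euclidean distance}

We end with two situations in which no capacity has to be computed.

\begin{corollary}
\label{eucl}Suppose that $p>N$, or that $N=2$ and $\Omega$ is a simply connected domain. Then $d\leq\rho\leq Cd$, and Theorem \ref{main} holds with $d$ in place of $\rho$. In particular, $\mu_{0}(\Omega)<\infty$ if, and only if, $\log d\in L^{1}(\Omega)$; and, for $q<0$, problem (\ref{Pq}) has a weak solution if, and only if, $d^{s}\in L^{1}(\Omega)$.
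\end{corollary}

\begin{proof}
Fix $x\in\Omega$ and write $d=d(x)$. It is enough to show that $\gamma(x,2d)\geq c$. Let $\varphi$ be admissible for $\capa(\overline{B}_{2d}(x)\setminus\Omega,B_{4d}(x))$. If $p>N$, Morrey's inequality and $\max\varphi\geq1$ give $\int|\nabla\varphi|^{p}\dd y\geq cd^{N-p}$.

In the second case, every circle $\partial B_{t}(x)$ with $d<t<2d$ meets the complement of $\Omega$, since otherwise $\Omega$ would contain the disk $B_{t}(x)$. Hence the integral of $|\varphi|/d+|\nabla\varphi|$ over almost every such circle is at least $1$. Integrating in $t$ and using the inequalities of Poincar\'e and H\"older, we get
\[
d\leq C\int|\nabla\varphi|\dd y\leq Cd^{\frac{2}{p'}}\left(\int|\nabla\varphi|^{p}\dd y\right)^{\frac1p},
\]
that is, $\int|\nabla\varphi|^{p}\dd y\geq cd^{2-p}$.
\end{proof}

\begin{remark}
\label{examples}Let $I_{k}:=(\frac{1}{k+1},\frac1k)$, $k\geq1$, and let $T_{k}\subset I_{k}$ be a finite set such that each point of $I_{k}$ is within $e^{-k}$ of $T_{k}$. The comb
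\[
\Omega:=\big((0,1)\times(-1,1)\big)\setminus\bigcup_{k\geq1}\big(T_{k}\times[0,1)\big)
\]
is a bounded, simply connected domain, and $\int_{\Omega}\log(1/d)\dd x\geq\sum_{k}k|I_{k}|=\infty$. Hence $\mu_{0}(\Omega)=\infty$ for every $p>1$, so the smoothness assumption of \cite{EP} cannot simply be dropped.

On the other hand, let $p\leq N$ and remove from the unit ball a finite $e^{-k}$-net of each shell $\{1-|x|\in I_{k}\}$. Again $\log d\notin L^{1}$. But points have zero capacity, so $W_{0}^{1,p}$ is unchanged and $\mu_{0}$ remains finite. Thus $\rho$ cannot be replaced by $d$ in general.
\end{remark}

\begin{remark}
In the setting of Corollary \ref{eucl}, suppose that $|\{x\in\Omega:d(x)<r\}|$ is comparable to $r^{a}$ for small $r$, where $0<a\leq1$. Then $d^{s}\in L^{1}(\Omega)$ exactly when $s>-a$. So, for $q<1$, problem (\ref{Pq}) has a weak solution if, and only if,
\[
q>-\frac{ap}{p-a}.
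\]
For $a=1$ this is the classical condition $q>-p'$. For the von Koch snowflake $a=2-\log4/\log3$, and taking $p=2$ and $\delta=1-q$ we find the threshold stated in the Introduction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO}L. Boccardo and L. Orsina, Semilinear elliptic equations with singular nonlinearities, Calc. Var. Partial Differential Equations 37 (2010), 363--380.

\bibitem{BB}F. Bozzola and L. Brasco, Capacitary inradius and Poincar\'e-Sobolev inequalities, arXiv:2405.19786.

\bibitem{BPZ}L. Brasco, F. Prinari and A. C. Zagati, Sobolev embeddings and distance functions, Adv. Calc. Var. 17 (2024).

\bibitem{CFXYYZ}Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Sharp fractional capacitary-distance Hardy inequalities, arXiv:2611.22706.

\bibitem{CXYYZ}Y. Chen, J. Xiao, D. Yang, W. Yuan and Y. Zhang, Capacitary trapping and Brownian escape: a sharp Hardy principle for absorbing media, arXiv:2608.26663.

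\bibitem{EP}G. Ercole and G. A. Pereira, On a singular minimizing problem, arXiv:1507.06040.

\bibitem{EPS}G. Ercole, G. A. Pereira and R. Sanchis, Asymptotic behavior of extremals for fractional Sobolev inequalities associated with singular problems, arXiv:1807.03449.

\bibitem{EOV}F. Esposito, F. Oliva and E. Vecchi, Existence and uniqueness of weak solutions to singular anisotropic elliptic problems, arXiv:2604.08733.

\bibitem{Haj}P. Haj\l asz, Pointwise Hardy inequalities, Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem{Hara1}T. Hara, Trace inequalities of the Sobolev type and nonlinear Dirichlet problems, arXiv:2102.09697.

\bibitem{Hara2}T. Hara, Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$, arXiv:2611.20397.

\bibitem{KM}T. Kilpel\"ainen and J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994), 137--161.

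\bibitem{KiM}J. Kinnunen and O. Martio, Hardy's inequalities for Sobolev functions, Math. Res. Lett. 4 (1997), 489--500.

\bibitem{LM}A. C. Lazer and P. J. McKenna, On a singular nonlinear elliptic boundary-value problem, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{Maz}V. Maz'ya, Sobolev Spaces with Applications to Elliptic Partial Differential Equations, 2nd ed., Springer, 2011.

\bibitem{MS}V. Maz'ya and M. Shubin, Can one see the fundamental frequency of a drum?, Lett. Math. Phys. 74 (2005), 135--151.

\bibitem{OP}F. Oliva and F. Petitta, Finite and infinite energy solutions of singular elliptic problems: existence and uniqueness, arXiv:1611.08283.

\bibitem{SZ}Y. Sun and D. Zhang, The role of the power 3 for elliptic equations with negative exponents, Calc. Var. Partial Differential Equations 49 (2014), 909--922.

\end{thebibliography}

\end{document}
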